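# A short proof that Banach spaces have unique $\ell_p$-roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved that for $1\le p<\infty$, two real Banach spaces with linearly isometric $\ell_p$-squares are linearly isometric. We give a short proof from first principles. It assumes no structure theory of $L^p$-projections and no cancellation theorem. The same proof covers $n$-th powers and complex scalars.

## 1. Introduction

Fix $1\le p<\infty$. Except in Section 5, all direct sums are $\ell_p$-sums. We write $X^n$ for the sum of $n$ copies of $X$, and $\ell_p(X)$ for the sum of a sequence of copies. The symbol $\cong$ means "linearly isometric".

**Theorem.** *Let $E,F$ be Banach spaces, both real or both complex, and let $n\ge1$. If $E^n\cong F^n$, then $E\cong F$.*

### Previous results

The question goes back to Ulam's Problem 77(b) in the Scottish Book and to Kaplansky's second test problem.

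Dong [3] proved the theorem for real spaces, $n=2$ and all $1\le p<\infty$. He also noted that it fails for $p=\infty$, by an example of Sundaresan [7]. His proof modifies the given isometry by an infinite sequence of exchanges in its domain and range. It extracts a limiting embedding, shows that the range is a summand, and applies a Cantor–Bernstein theorem. This requires $L^p$-projections to commute. For $p\ne2$ he cites a theorem of Behrends [2]. For $p=2$ he combines structure theorems of Aizpuru and García-Pacheco [1] with an analysis of set-valued duality maps.

Lytchak [5, Theorem C] proved that $n$-th roots are unique for $\ell_2$-products of complete pointed metric spaces. As observed in [3], this gives the real case of the theorem for $1\le p\le2$. His proof establishes a common refinement theorem for metric products, constructs a cardinal algebra, and then invokes Tarski's cancellation theorem [8, Theorem 2.35].

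### What is new

The contribution is the proof, which has two parts.

1. One identity for the third difference of $\|x\|^p$ shows that $L^p$-projections commute outside a canonical Hilbert summand. This summand is zero unless $p=2$. No convexity, differentiation or duality maps are needed.
2. To divide by $n$, we remove a maximal common summand $A$ from $E$ and $F$. One orbit-following lemma then shows that $A$ absorbs both remainders, so $E\cong A\cong F$. This replaces the exchange construction, its convergence analysis and the Cantor–Bernstein step in [3]. It also replaces the appeal to Tarski's theorem in [5].

Beyond the definitions, we use only Zorn's lemma and three textbook facts about Hilbert spaces: the parallelogram characterization, the Riesz representation theorem, and classification by dimension. Arbitrary $n$ for $p>2$, and complex scalars, go beyond the statements quoted above and come at no extra cost.

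Several ideas are borrowed. Both [3] and [5] set aside a Hilbert factor, and [5, Section 5] uses second differences to obtain a quadratic direction from noncommuting projections. Our computation (4) is the standard argument that the centre of a cubic form is commutative; see Harrison [4]. Lemma 3 is a one-sided form of Tarski's approximate cancellation law [8, Chapter 2], proved here by following orbits as in the Cantor–Bernstein theorem for sets. The maximal common summand comes from the Murray–von Neumann comparison of projections, and the final absorption is Pełczyński's trick.

### Terminology

A closed subspace $S$ of $X$ is a *summand* if $X=S\oplus S'$ for some closed subspace $S'$. Equivalently, $S$ is the range of an *$L^p$-projection*, that is, a linear projection $P$ with
$$\|x\|^p=\|Px\|^p+\|P'x\|^p\quad(x\in X),\qquad\text{where }P'=I-P.$$
A summand of a summand is a summand. We write $X\preceq Y$ if $X$ is linearly isometric to a summand of $Y$. Two subspaces are *disjoint* if their intersection is $0$.

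## 2. Commuting projections

For vectors in a Banach space $X$, put
$$[x,y]=\|x+y\|^p-\|x\|^p-\|y\|^p,\qquad \Delta(x,y,z)=[x+y,z]-[x,z]-[y,z].$$
Expanding gives
$$\Delta(x,y,z)=\|x+y+z\|^p-\|x+y\|^p-\|y+z\|^p-\|z+x\|^p+\|x\|^p+\|y\|^p+\|z\|^p.$$
So $\Delta$ is symmetric, and it vanishes when one of its arguments is $0$. Define
$$H(X)=\{h\in X:\Delta(h,y,z)=0\text{ for all }y,z\in X\},$$
$$M(X)=\{x\in X:[h,x]=0\text{ for all }h\in H(X)\}.$$
Surjective linear isometries preserve these sets. On $X\oplus Y$, each of $[\cdot,\cdot]$ and $\Delta$ is the sum of its values on the two coordinates. Hence
$$H(X\oplus Y)=H(X)\times H(Y),\qquad M(X\oplus Y)=M(X)\times M(Y).\tag{1}$$
Call $X$ *reduced* if $H(X)=0$. By (1), summands and finite sums of reduced spaces are reduced.

The next lemma recovers the commutation and decomposition results that we need from [1, 2, 3].

**Lemma 1.**

(a) *Any two $L^p$-projections on a reduced space commute.*

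(b) *If $p\neq2$, every Banach space is reduced.*

(c) *If $p=2$, then $X=H(X)\oplus M(X)$, where $H(X)$ is a Hilbert space and $M(X)$ is reduced.*

*Proof.* (a) For an $L^p$-projection $P$ we have
$$\Delta(x,y,z)=\Delta(Px,Py,Pz)+\Delta(P'x,P'y,P'z).\tag{2}$$
Replacing $x$ by $Px$ in (2) gives $\Delta(Px,y,z)=\Delta(Px,Py,Pz)$. By symmetry,
$$\Delta(Px,y,z)=\Delta(x,Py,z)=\Delta(x,y,Pz).\tag{3}$$
Let $Q$ be another $L^p$-projection. Applying (3) to $P'$, $Q$ and $P$ in turn, we get
$$\Delta(P'QPx,y,z)=\Delta(QPx,P'y,z)=\Delta(Px,P'y,Qz)=\Delta(x,PP'y,Qz)=0.\tag{4}$$
So $P'QP$ takes values in $H(X)=0$. Exchanging $P$ and $P'$ gives $PQP'=0$. Thus $QP=PQP=PQ$.

(b) If $h\in H(X)$, then $0=\Delta(h,h,-h)=(4-2^p)\|h\|^p$.

(c) Write $H=H(X)$ and $M=M(X)$. By definition, $h\in H$ if and only if
$$[h+y,z]=[h,z]+[y,z]\qquad(y,z\in X).\tag{5}$$
For $h,k\in H$, this gives $[h+k+y,z]=[h,z]+[k,z]+[y,z]=[h+k,z]+[y,z]$, so $h+k\in H$. By the symmetry of $\Delta$, the function $[h,\cdot]$ is additive for each $h\in H$, so $M$ is also closed under addition. Since $[\cdot,\cdot]$ is continuous and $[\lambda x,\lambda y]=|\lambda|^2[x,y]$, both $H$ and $M$ are closed linear subspaces.

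Taking $y=-h$ in (5) gives the parallelogram law on $H$. So $H$ is a Hilbert space, and $[h,k]=2\operatorname{Re}\langle h,k\rangle$ on $H$.

Let $x\in X$. The function $h\mapsto[h,x]$ on $H$ is continuous and additive, hence real-linear. By the Riesz theorem there is $k\in H$ with $[h,x]=[h,k]$ for all $h\in H$. Then $x-k\in M$, so $X=H+M$. For $h\in H$ and $m\in M$, the equation $[h,m]=0$ says that $\|h+m\|^2=\|h\|^2+\|m\|^2$. Thus $X=H\oplus M$. Finally, (1) gives $H(M)\subseteq H\cap M=0$. ∎

## 3. Two lemmas on summands

**Lemma 2.** *Let $X$ be reduced.*

(a) *If $X=X_1\oplus\dots\oplus X_r$ and $S$ is a summand of $X$, then $S=\bigoplus_i(S\cap X_i)$, and $S\cap X_i$ is a summand of $X_i$.*

(b) *If $(S_i)$ is any family of pairwise disjoint summands of $X$, then $X=N\oplus\bigoplus_iS_i$ for some closed subspace $N$.*

*Proof.* (a) An $L^p$-projection onto $S$ commutes with the coordinate projections. It therefore restricts to an $L^p$-projection of each $X_i$ onto $S\cap X_i$. Both assertions follow.

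(b) Let $P_i$ be an $L^p$-projection onto $S_i$, and let $N=\bigcap_i\ker P_i$. For $i\ne j$, the operator $P_iP_j=P_jP_i$ takes values in $S_i\cap S_j=0$. Let $J$ be a finite set of indices, and suppose that $s_i\in S_i$ and $P_iu=0$ for $i\in J$. Splitting off one term at a time gives
$$\Big\|u+\sum_{i\in J}s_i\Big\|^p=\|u\|^p+\sum_{i\in J}\|s_i\|^p.\tag{6}$$
By (6) and completeness, $(u,(s_i))\mapsto u+\sum_i s_i$ is a well-defined linear isometry of $N\oplus\bigoplus_iS_i$ into $X$.

Given $x\in X$, apply (6) with $s_i=P_ix$ and $u=x-\sum_{i\in J}P_ix$. This shows that $\sum_i\|P_ix\|^p\le\|x\|^p$. So $\sum_iP_ix$ converges, and $x-\sum_iP_ix\in N$. Hence the isometry is onto. ∎

The next lemma says that a summand $A$ can be cancelled, up to an error that fits into $A$ infinitely many times.

**Lemma 3.** *Let $X,Y,A$ be reduced, with $X\oplus A\preceq Y\oplus A$. Then there is a reduced space $N$ with*
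$$X\preceq Y\oplus N\qquad\text{and}\qquad\ell_p(N)\preceq A.$$

*Proof.* Regard $X,Y,A$ as the coordinate subspaces of $X\oplus Y\oplus A$. Let $T$ be a linear isometry of $X\oplus A$ onto a summand of $Y\oplus A$. Starting in $X$, we can keep applying $T$ as long as the result lies in $A$. Put $X_0=X$, and for $k\ge1$ put
$$X_k=\{x\in X_{k-1}:T^kx\in A\},\qquad Z_k=\{x\in X_{k-1}:T^kx\in Y\}.$$

Suppose that $T^k$ maps $X_{k-1}$ isometrically onto a summand of $Y\oplus A$, as it does for $k=1$. Applying Lemma 2(a) to that summand shows that
$$X_{k-1}=Z_k\oplus X_k,\qquad T^kZ_k\text{ is a summand of }Y,\qquad T^kX_k\text{ is a summand of }A.\tag{7}$$
It follows that $T^{k+1}$ maps $X_k$ isometrically onto a summand of $Y\oplus A$. By induction, (7) holds for all $k\ge1$.

The $Z_k$ are pairwise disjoint summands of $X$, so Lemma 2(b) gives
$$X=N\oplus\bigoplus_{k\ge1}Z_k.$$
The summand $N$ is reduced and is disjoint from every $Z_j$. By Lemma 2(a), applied to $X=Z_1\oplus\dots\oplus Z_k\oplus X_k$, it is a summand of $X_k$. Hence $T^kN$ is a summand of $A$ for every $k\ge1$.

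The spaces $T^kX_{k-1}$, $k\ge1$, are pairwise disjoint. Indeed, suppose that $T^jx=T^kx'$, where $1\le j<k$, $x\in X_{j-1}$ and $x'\in X_{k-1}$. Since $T$ is injective, $x=T^{k-j}x'\in X\cap A=0$.

We may therefore apply Lemma 2(b) to the summands $T^kZ_k$ of $Y$, and to the summands $T^kN$ of $A$. This gives $\bigoplus_kZ_k\preceq Y$ and $\ell_p(N)\preceq A$, as required. ∎

## 4. Proof of the theorem

**Reduced spaces.** Suppose first that $E$ and $F$ are reduced. Consider sets of pairs $(S_i,S_i')$ such that the $S_i$ are pairwise disjoint nonzero summands of $E$, the $S_i'$ are pairwise disjoint summands of $F$, and $S_i\cong S_i'$. By Zorn's lemma there is a maximal such set. Put $A=\bigoplus_iS_i$. Lemma 2(b) gives
$$E\cong A\oplus D,\qquad F\cong A\oplus G.$$
By maximality, no nonzero summand of $D$ is linearly isometric to a summand of $G$.

We show that $E\cong A$. By hypothesis,
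$$D\oplus A^n\preceq E^n\cong F^n\cong G^n\oplus A^n.$$
Use Lemma 3 to cancel the $n$ copies of $A$, one at a time. We obtain reduced spaces $N_1,\dots,N_n$ with
$$D\preceq G^n\oplus N_1\oplus\dots\oplus N_n,\qquad \ell_p(N_j)\preceq A\quad(1\le j\le n).$$
By Lemma 2(a), the copy of $D$ splits along these $2n$ summands. Its pieces in the $n$ copies of $G$ are zero, by maximality. Hence
$$D\cong D_1\oplus\dots\oplus D_n,\qquad D_j\preceq N_j.$$
Now $\ell_p(D_j)\preceq\ell_p(N_j)\preceq A$ and $\ell_p(D_j)\oplus D_j\cong\ell_p(D_j)$. So $A\oplus D_j\cong A$ for each $j$, and therefore
$$E\cong A\oplus D_1\oplus\dots\oplus D_n\cong A.$$
Exchanging the roles of $D$ and $G$ gives $F\cong A$. Thus $E\cong F$.

**General spaces.** By Lemma 1(b), only $p=2$ remains. By (1), a linear isometry of $E^n$ onto $F^n$ gives
$$H(E)^n\cong H(F)^n,\qquad M(E)^n\cong M(F)^n.$$
The first relation shows that the Hilbert spaces $H(E)$ and $H(F)$ have the same dimension, finite or infinite. So $H(E)\cong H(F)$. The second gives $M(E)\cong M(F)$, by the reduced case. Lemma 1(c) now yields $E\cong F$. ∎

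## 5. The case $p=\infty$

For completeness, we verify in sequence-space form the counterexample used in [3]. It is due to Sundaresan [7]; see also Scott [6]. We claim no novelty here. We use the Banach–Stone theorem: if $K,L$ are compact Hausdorff spaces and $C(K)\cong C(L)$, then $K$ and $L$ are homeomorphic.

For an involution $\rho$ of $\mathbb N=\{1,2,\dots\}$, define a subspace of real $\ell_\infty$ by
$$E_\rho=\{x\in\ell_\infty:x(k)-x(\rho k)\to0\text{ as }k\to\infty\}.$$
Take $\sigma=(1\,2)(3\,4)\cdots$ and $\tau=(1)(2\,3)(4\,5)\cdots$. Splitting off initial coordinates gives
$$E_\tau\cong\mathbb R\oplus_\infty E_\sigma,\qquad E_\sigma\cong\mathbb R\oplus_\infty\mathbb R\oplus_\infty E_\sigma.$$
Hence $E_\tau\oplus_\infty E_\tau\cong E_\sigma\oplus_\infty E_\sigma$.

Suppose that $E_\sigma\cong E_\tau$. Both are closed unital subalgebras of $\ell_\infty$, hence algebras of the form $C(K)$. By Banach–Stone there is an algebra isomorphism $U:E_\sigma\to E_\tau$. It permutes the minimal idempotents, which are the unit vectors $e_k$; say $Ue_k=e_{\pi k}$. From $xe_k=x(k)e_k$ we get $(Ux)(\pi k)=x(k)$. Thus $E_\tau=E_\rho$, where the involution $\rho=\pi\sigma\pi^{-1}$ has no fixed point.

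The set $B=\{k:\rho k\ne\tau k\}$ contains $1$ and is invariant under both $\rho$ and $\tau$. If it were finite, its size would be even because of $\rho$ and odd because of $\tau$. So $B$ is infinite. Choose inductively an infinite set $C\subseteq B\setminus\{1\}$ such that the three-element sets $\{k,\rho k,\tau k\}$, $k\in C$, do not overlap. The indicator function of $C\cup\rho C$ lies in $E_\rho$. It equals $1$ at $k$ and $0$ at $\tau k$ for every $k\in C$, so it does not lie in $E_\tau$. This contradiction shows that $E_\sigma\not\cong E_\tau$.

## References

[1] A. Aizpuru and F. J. García-Pacheco, *$L^2$-summand vectors in Banach spaces*, Proc. Amer. Math. Soc. **134** (2006), 2109–2115.

[2] E. Behrends, *$L^p$-Struktur in Banachräumen*, Studia Math. **55** (1976), 71–85.

[3] Y. Dong, *$L^p$-projections and the Ulam–Kaplansky problem for Banach spaces*, arXiv preprint, November 2026.

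[4] D. K. Harrison, *A Grothendieck ring of higher degree forms*, J. Algebra **35** (1975), 123–138.

[5] A. Lytchak, *A question of Ulam and a theorem of de Rham*, arXiv:2610.00200 (2026).

[6] B. M. Scott, *On an example of Sundaresan*, Topology Proc. **5** (1980), 185–186.

[7] K. Sundaresan, *Banach spaces with Banach–Stone property*, in *Studies in Topology*, Academic Press, New York, 1975.

[8] A. Tarski, *Cardinal Algebras*, Oxford University Press, New York, 1949.
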